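\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\one}{\mathbf{1}}

\title{A Simple Algorithm for Online Load Balancing in the Two-Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider online load balancing on unrelated machines, where a schedule costs the sum of its squared machine loads. Independent rounding cannot achieve a competitive ratio below $5$. Borst and Kashaev (SODA'27) obtained $4.9843$ by correlated rounding, and Huang, Patton, Yang and Zhao (2026) have since obtained $4.69$. We give a short, self-contained proof of the theorem of Borst and Kashaev, with the ratio $79/16=4.9375$. In our algorithm, each job samples two machines from a water-filling solution and uses a random sign to choose between them. Each machine stores one sign, which is flipped whenever it is read. The analysis rests on one covariance computation and one telescoping sum, and its constants can be checked by hand.
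\end{abstract}

\section{Introduction}
In online load balancing on unrelated machines, jobs appear one at a time, and each must be placed on a machine before the next one is seen. The weight of a job may depend arbitrarily on the machine. We measure a schedule by the sum of the squares of the machine loads. An algorithm is \emph{$\rho$-competitive} if, on every instance, its expected cost is at most $\rho$ times the cost of the best schedule.

Awerbuch et al.\ \cite{AAG} proved that the greedy rule is $(3+2\sqrt2)$-competitive. Caragiannis \cite{Car} showed that deterministic algorithms cannot do better, and reached the ratio $5$ by rounding a fractional solution independently for each job. Borst and Kashaev \cite{BK} proved that $5$ is the limit of independent rounding. Their main theorem is that correlated rounding passes this limit: there is a randomized primal-dual algorithm with ratio $5-c$, where $c\ge 0.0157$. The best ratio we know of is $4.69$, due to Huang, Patton, Yang and Zhao \cite{HPYZ}.

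Both proofs of a ratio below $5$ take considerable work. The one in \cite{BK} partitions the jobs of each machine into groups and invokes the rounding theorem of Im and Shadloo \cite{IS}. It adds a bonus to the dual whenever a group fills up, and ends with a case analysis involving nine numerically tuned constants. The one in \cite{HPYZ} builds exponential clocks from the gaps of a Poisson process. It proves them negatively associated using the van den Berg--Kesten--Reimer inequality, separates the machines using submodular dominance \cite{QS}, and then establishes a covariance estimate for the clocks. Our aim is to pass the barrier of $5$ by elementary means.

\subsection{Our contributions}
We prove the main theorem of \cite{BK} with $c=1/16=0.0625$.

\begin{theorem}\label{thm:main}
Online load balancing on unrelated machines, with the sum of squared loads as objective, admits a randomized primal-dual algorithm with competitive ratio $5-\frac1{16}$.
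\end{theorem}

This ratio is better than that of \cite{BK} and worse than that of \cite{HPYZ}; the contribution is the simplicity of the algorithm and its proof. We use no earlier result, no grouping of jobs and no numerical computation. The proof does not need semidefinite programming either, but it does yield a dual solution to the semidefinite program of \cite{BK} certifying the same ratio (Proposition~\ref{prop:sdp}).

\subsection{Our techniques}
\paragraph*{Primal-dual analysis.}
We start from the algorithm of Caragiannis \cite{Car}, as analyzed in \cite{BK}. Consider a machine with load $L$ and expected load $\mu$. Under independent rounding, sending it a fraction of a job of weight $w$ increases $\E[L^2]+\mu^2$ at rate at most
\[
w^2+4w\mu=5w^2+\mu^2-(2w-\mu)^2,
\]
and this identity gives the ratio $5$. As observed in \cite{BK}, the bound is tight only for jobs of one critical size, here $w=\mu/2$, so not all jobs need to be correlated. We correlate the jobs with $w\ge\mu/3$. For these we lower the coefficient $4$ to $4-\frac1{16}$, at a total cost of $\mu^2/64$ per machine. The lighter jobs have enough slack as they are.

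\paragraph*{Online correlated rounding.}
Each job draws two independent samples from its fractional assignment. A machine alternately accepts and rejects the sufficiently heavy jobs that sample it first, and a rejected job goes to its second sample. A random start makes every single decision a fair coin, so the marginals are preserved. The covariance of two jobs then has an exact product formula, and the total saving in variance is governed by a scalar linear recurrence.

\subsection{Related work}
\paragraph*{Dependent rounding for scheduling.}
Rounding with strong negative correlation was introduced by Bansal, Srinivasan and Svensson \cite{BSS} for offline weighted completion time; later schemes include \cite{IS,Har,HLRV}. The works closest to ours are \cite{BK} and \cite{HPYZ}. Both combine online primal-dual allocation with such a scheme, as we do. Replacing groups by a covariance bound that decays with the distance between two jobs is an idea already present in \cite{HPYZ}.

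\paragraph*{Online correlated selection.}
Our rounding rule is a variant of the online correlated selection of Fahrbach, Huang, Tao and Zadimoghaddam \cite{FHTZ}. There, a request chooses between two candidates, and a state stored at a candidate can reverse its previous outcome. Gao et al.\ \cite{Gao} drive such choices by a small automaton. Sampling two candidates from a fractional solution and then choosing between them in a correlated way is used in stochastic matching \cite{CHS} and stochastic scheduling \cite{HLLXY}. What we add is a version with an explicit covariance formula, and a short argument that turns this formula into a competitive ratio.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:algo} describes the algorithm and bounds its covariances. Section~\ref{sec:analysis} bounds the variance of each load and proves Theorem~\ref{thm:main}.

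\section{Preliminaries}\label{sec:prelim}
\paragraph*{The problem.}
Let $M$ be the set of machines, and number the jobs $1,\dots,n$ in order of arrival. Job $j$ comes with a nonempty set $\mathcal S_j\subseteq M$ of feasible machines and a weight $w_{ij}\ge0$ for each $i\in\mathcal S_j$. As in \cite{Car,BK}, the instance is fixed before the algorithm makes its random choices. Let $X_{ij}\in\{0,1\}$ indicate that $j$ is assigned to $i$, and write
\[
L_i:=\sum_j w_{ij}X_{ij},\qquad \ALG:=\sum_{i\in M}\E[L_i^2].
\]
The least cost of any assignment is denoted by $\OPT$.

\paragraph*{Fractional assignments.}
A fractional assignment gives each job $j$ a probability distribution $(x_{ij})_{i\in\mathcal S_j}$. For $i\notin\mathcal S_j$ we put $x_{ij}=w_{ij}=0$. The fractional load of machine $i$ after job $j$ is
\[
\mu_{ij}:=\sum_{k\le j}w_{ik}x_{ik},\qquad \mu_{i0}:=0 .
\]

\section{A simple randomized algorithm}\label{sec:algo}
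The algorithm first computes a fractional assignment of the arriving job, deterministically, and then rounds it.

\subsection{The fractional assignment}
Define the \emph{price} per unit of weight as
\begin{equation}\label{eq:price}
p(w,\mu):=\max\Big\{w+\tfrac{63}{16}\,\mu,\ \ \tfrac{13}{3}\,\mu\Big\}.
\end{equation}
It is continuous and nondecreasing in both arguments. When job $j$ arrives, we find a distribution $(x_{ij})_{i\in\mathcal S_j}$ and a dual variable $y_j$ such that
\begin{equation}\label{eq:water}
y_j\le w_{ij}\,p(w_{ij},\mu_{ij})\quad\text{for all } i\in\mathcal S_j,\qquad\text{with equality whenever } x_{ij}>0 .
\end{equation}
This is ordinary water-filling with the piecewise linear functions $f_i(t):=w_{ij}\,p(w_{ij},\mu_{i,j-1}+tw_{ij})$. Explicitly, take a distribution minimizing $\sum_{i\in\mathcal S_j}\int_0^{x_{ij}}f_i(t)\,dt$, and put $y_j:=\min_{i\in\mathcal S_j}f_i(x_{ij})$. A machine with $x_{ij}>0$ must attain this minimum, since otherwise moving a little of its mass to one that does would decrease the sum. This gives \eqref{eq:water}.

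\subsection{The correlated rounding}
Call job $j$ \emph{heavy} for machine $i$ if $\mu_{ij}\le 3w_{ij}$, and let $h_{ij}\in\{0,1\}$ indicate this. The quantities $x_{ij}$, $\mu_{ij}$, $y_j$ and $h_{ij}$ are all deterministic. Algorithm~\ref{alg} is the complete algorithm.

\begin{algorithm}[ht]
\caption{Water-filling with alternating signs}\label{alg}
\smallskip
Give each machine $i$ an independent uniform sign $s_i\in\{-1,+1\}$. When job $j$ arrives:
\begin{enumerate}
\item Compute $(x_{ij})_{i\in\mathcal S_j}$ and $y_j$ satisfying \eqref{eq:water}.
\item Draw two machines $A_j$ and $B_j$ independently from this distribution.
\item If $A_j\ne B_j$ and $j$ is heavy for $A_j$, set $\sigma_j:=s_{A_j}$ and then flip $s_{A_j}$. In this case we say that $j$ \emph{reads} machine $A_j$. Otherwise let $\sigma_j$ be a fresh uniform sign.
\item Assign $j$ to $A_j$ if $\sigma_j=+1$, and to $B_j$ if $\sigma_j=-1$.
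\end{enumerate}
\end{algorithm}

The probability that job $j$ reads machine $i$ is
\[
z_{ij}:=h_{ij}\,x_{ij}(1-x_{ij})\in[0,\tfrac14].
\]

\begin{lemma}\label{lem:cov}
We have $\E[X_{ij}]=x_{ij}$ for every machine $i$ and job $j$. Moreover, for all jobs $j<k$,
\[
\Cov(X_{ij},X_{ik})\le-\frac14\,z_{ij}\,z_{ik}\prod_{j<l<k}(1-2z_{il}).
\]
\end{lemma}

\begin{proof}
Fix $i$, and write $X_{ij}=P_j+\sigma_jQ_j$, where
\[
P_j:=\tfrac12\big(\one_{\{A_j=i\}}+\one_{\{B_j=i\}}\big),\qquad
Q_j:=\tfrac12\big(\one_{\{A_j=i\}}-\one_{\{B_j=i\}}\big).
\]
Let $R_{ej}$ indicate that $j$ reads machine $e$. The variables $P_j$, $Q_j$ and $R_{ej}$ depend only on the pair $(A_j,B_j)$, and these pairs are independent across jobs.

Condition on the collection $\mathcal F$ of all the pairs. Each $\sigma_j$ is then a uniform sign, so $\E[X_{ij}]=\E[P_j]=x_{ij}$. The signs $\sigma_j$ and $\sigma_k$ are conditionally independent unless both jobs read the same machine $e$. If they do, $s_e$ is flipped by $j$ and once more by each intermediate job that reads $e$. Hence
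\[
\E[\sigma_j\sigma_k\mid\mathcal F]=-\sum_{e\in M}R_{ej}R_{ek}\prod_{j<l<k}(1-2R_{el}).
\]
Now expand $\E[X_{ij}X_{ik}]$. The terms containing a single sign vanish, and $\E[P_jP_k]=x_{ij}x_{ik}$. Independence across jobs therefore gives
\[
\Cov(X_{ij},X_{ik})=\E[\sigma_j\sigma_kQ_jQ_k]
=-\sum_{e\in M}\E[R_{ej}Q_j]\;\E[R_{ek}Q_k]\prod_{j<l<k}(1-2z_{el}).
\]
For $e\ne i$, a job that reads $e$ has $Q\le0$. Both expectations are then nonpositive and the product over $l$ is positive, so the summand is nonnegative and can be discarded. For $e=i$, a job that reads $e$ has $Q=\frac12$, so the two expectations are $z_{ij}/2$ and $z_{ik}/2$.
\end{proof}

\section{Analysis of the algorithm}\label{sec:analysis}
By Lemma~\ref{lem:cov}, $\E[L_i]=\mu_{in}$. We bound the variance of $L_i$ in Section~\ref{sec:var} and prove the competitive ratio in Section~\ref{sec:ratio}. Section~\ref{sec:sdp}, which the proof does not need, relates the analysis to the semidefinite program of \cite{BK}.

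\subsection{Constants and inequalities}
Let $\rho:=\frac{79}{16}$ and $\kappa:=\frac{63}{64}$. Each of the two expressions in \eqref{eq:price} has the form $aw+b\mu$ with
\begin{equation}\label{eq:ab}
0\le a\le\rho\qquad\text{and}\qquad 0\le b\le 2\sqrt{\kappa(\rho-a)} .
\end{equation}
Indeed, for $a=1$ the last bound equals $\frac{63}{16}$, and for $a=0$ it equals $\frac{\sqrt{4977}}{16}>\frac{70}{16}>\frac{13}{3}$. The AM--GM inequality gives $bw\mu\le(\rho-a)w^2+\kappa\mu^2$, and so
\begin{equation}\label{eq:amgm}
w\,p(w,\mu)\le\rho\,w^2+\kappa\,\mu^2\qquad\text{for all } w,\mu\ge0 .
\end{equation}

\subsection{The variance of a load}\label{sec:var}
\begin{lemma}\label{lem:var}
Every machine $i$ satisfies
\[
\Var[L_i]\le\frac{\mu_{in}^2}{64}+\sum_k x_{ik}w_{ik}\Big(w_{ik}-\frac{h_{ik}}{16}\,\mu_{i,k-1}\Big).
\]
\end{lemma}

\begin{proof}
We drop the index $i$. Put $m_k:=\sum_{j\le k}z_jw_j\prod_{j<l\le k}(1-2z_l)\ge0$, so that
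\[
m_0=0,\qquad m_k=(1-2z_k)\,m_{k-1}+z_kw_k .
\]
By Lemma~\ref{lem:cov},
\begin{equation}\label{eq:var}
\Var[L]\le\sum_k x_k(1-x_k)w_k^2-\frac12\sum_k z_kw_km_{k-1}.
\end{equation}
To bound the last sum from below, we track $\mu_km_k-m_k^2$. We have $z_k\mu_k\le3z_kw_k$, because $z_k=0$ unless job $k$ is heavy. Using also $\mu_{k-1}\le\mu_k$ and $0\le m_k\le m_{k-1}+z_kw_k$, we get
\begin{align*}
\mu_km_k-\mu_{k-1}m_{k-1}&\ge\mu_k(m_k-m_{k-1})=z_k\mu_k(w_k-2m_{k-1})\ge z_kw_k(\mu_k-6m_{k-1}),\\
m_k^2-m_{k-1}^2&\le z_kw_k(z_kw_k+2m_{k-1}).
\end{align*}
Subtract the second line from the first and sum over $k$. Since $\mu_k-z_kw_k\ge\mu_{k-1}$, this yields
\[
\frac{\mu_n^2}{4}\ \ge\ \mu_nm_n-m_n^2\ \ge\ \sum_k z_kw_k(\mu_{k-1}-8m_{k-1}).
\]
Divide by $16$ and combine with \eqref{eq:var}, recalling that $z_k=h_kx_k(1-x_k)$:
\[
\Var[L]\le\frac{\mu_n^2}{64}+\sum_k x_k(1-x_k)\,w_k\Big(w_k-\frac{h_k}{16}\,\mu_{k-1}\Big).
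\]
Every summand is nonnegative, as $h_k\mu_{k-1}\le3w_k$, so we may drop the factors $1-x_k$.
\end{proof}

\subsection{The competitive ratio}\label{sec:ratio}
We first show that the dual variables pay for the algorithm, and then compare them with the optimum.

\begin{lemma}\label{lem:obj}
We have $\ALG+\kappa\sum_i\mu_{in}^2\le\sum_jy_j$.
\end{lemma}

\begin{proof}
Fix a machine and again drop its index. We use $\E[L^2]=\Var[L]+\mu_n^2$, Lemma~\ref{lem:var} and the identity $\mu_n^2=\sum_kx_kw_k(\mu_k+\mu_{k-1})$ to obtain
\[
\E[L^2]+\kappa\mu_n^2
\le2\mu_n^2+\sum_kx_kw_k\Big(w_k-\frac{h_k}{16}\,\mu_{k-1}\Big)
\le\sum_kx_kw_k\Big(w_k+\Big(4-\frac{h_k}{16}\Big)\mu_k\Big).
\]
The last bracket equals $w_k+\frac{63}{16}\mu_k$ if job $k$ is heavy. Otherwise $w_k<\mu_k/3$, and it is at most $\frac{13}{3}\mu_k$. In both cases it is at most $p(w_k,\mu_k)$. Summing over the machines and using the equality in \eqref{eq:water},
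\[
\ALG+\kappa\sum_i\mu_{in}^2\le\sum_k\sum_ix_{ik}\,w_{ik}\,p(w_{ik},\mu_{ik})=\sum_ky_k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an optimal assignment, with loads $L_i^*$. If it places job $j$ on machine $i$, then $w_{ij}\le L_i^*$. By \eqref{eq:water} and the monotonicity of $p$, we then have $y_j\le w_{ij}\,p(L_i^*,\mu_{in})$. Summing over the jobs and applying \eqref{eq:amgm} gives
\[
\sum_jy_j\le\sum_iL_i^*\,p(L_i^*,\mu_{in})\le\rho\cdot\OPT+\kappa\sum_i\mu_{in}^2 .
\]
Together with Lemma~\ref{lem:obj}, this shows that $\ALG\le\rho\cdot\OPT$.
\end{proof}

\subsection{Feasibility for the semidefinite dual}\label{sec:sdp}
The algorithm of \cite{BK} is primal-dual with respect to the following program, called (SDP-LB) there. Its variables are reals $\bar y_j$ and vectors $\nu,v_{ij}\in\mathbb R^M$, for $i\in\mathcal S_j$:
\begin{align*}
\max\ \sum_j\bar y_j-\tfrac12\|\nu\|^2\quad\text{subject to}\qquad
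\bar y_j&\le w_{ij}^2-\tfrac12\|v_{ij}\|^2+\langle\nu,v_{ij}\rangle&&\text{for all }(i,j),\\
\langle v_{ij},v_{i'k}\rangle&\le2\,w_{ij}w_{i'k}\,\one_{\{i=i'\}}&&\text{for all }(i,j)\ne(i',k).
\end{align*}
Algorithm~\ref{alg} is primal-dual in the same sense.

\begin{proposition}\label{prop:sdp}
Algorithm~\ref{alg} determines a feasible solution of (SDP-LB) of value at least $\ALG/\rho$. The variables $\bar y_j$ and $v_{ij}$ are fixed when job $j$ arrives, and $\nu$ only increases over time.
\end{proposition}

\begin{proof}
Let $a_{ij}w_{ij}+b_{ij}\mu_{ij}$ be an expression in \eqref{eq:price} that attains $p(w_{ij},\mu_{ij})$, and let $\mathbf e_i$ be the $i$th unit vector. Set
\[
\bar y_j:=y_j/\rho,\qquad \nu(i):=\sqrt{2\kappa/\rho}\;\mu_{in},\qquad v_{ij}:=\sqrt{2(1-a_{ij}/\rho)}\;w_{ij}\,\mathbf e_i .
\]
The second family of constraints holds because $a_{ij}\ge0$. By \eqref{eq:ab} and \eqref{eq:water}, the right-hand side in the first family is
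\[
\frac1\rho\Big(a_{ij}w_{ij}^2+2\sqrt{\kappa(\rho-a_{ij})}\;w_{ij}\mu_{in}\Big)\ge\frac1\rho\,w_{ij}\,p(w_{ij},\mu_{ij})\ge\bar y_j .
\]
The objective value is $\frac1\rho\big(\sum_jy_j-\kappa\sum_i\mu_{in}^2\big)$, which is at least $\ALG/\rho$ by Lemma~\ref{lem:obj}.
\end{proof}

\section{Concluding remarks}
Two samples per job and one alternating sign per machine suffice for a competitive ratio below $5$. We chose the constants for ease of checking and did not optimize them. The optimal randomized ratio remains open: it is at least $4$ \cite{BK} and at most $4.69$ \cite{HPYZ}. The proof of Lemma~\ref{lem:cov} works for any deterministic fractional assignment and any deterministic choice of the indicators $h_{ij}$, so the rounding rule may also be useful for other online problems with quadratic costs.

\end{document}
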